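\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\pr}{\par\vspace{2mm}\noindent[{\bf Proof}]\qquad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CO}{{\cal O}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CY}{{\cal Y}}
\newcommand{\la}{\lambda}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cry}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}
\title{A short construction of the tensor product for
$C_2$-cofinite vertex operator algebras}
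\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the modules of finite length over a
$C_2$-cofinite vertex operator algebra have tensor products, and that
these are associative and commutative. Negative weights are allowed and
$L(0)$ need not be semisimple. We construct a tensor product of $n$
modules without brackets, and we show by one ordinary differential
equation that inserting a bracket does not change it. No part of the
existing tensor product theory is assumed, and logarithmic intertwining
operators are not needed. As an application we verify the axioms of a
braided tensor category.
\end{abstract}

\section{Introduction}
Tensor products of modules for a vertex operator algebra $V$ were
introduced by Huang and Lepowsky \cite{HL}, and Huang obtained their
associativity from differential equations \cite{H1},\cite{H2}. In
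\cite{M1}, Miyamoto formulated the theory for $C_2$-cofinite $V$ and
{\bf Artin modules}, that is, weak modules having a finite composition
series with simple ordinary factors. Our purpose is to give a simpler
proof of his main theorem. \\

\noindent
{\bf Main Theorem} [Th \ref{exist}, Th \ref{assoc}]\qquad
{\it Let $V$ be $C_2$-cofinite and $\la\neq0$. Any two Artin modules
$W_1,W_2$ have a $\la$-tensor product $W_1\boxtimes_\la W_2$. It is an
Artin module, and up to isomorphism it is unique and independent of
$\la$. There are natural isomorphisms
$$\begin{array}{l}
W_1\boxtimes_{\la_1}(W_2\boxtimes_{\la_2}W_3)\cong
(W_1\boxtimes_{\la_1-\la_2}W_2)\boxtimes_{\la_2}W_3
\qquad(|\la_1|>|\la_2|>|\la_1-\la_2|>0),\cr
W_1\boxtimes_\la W_2\cong W_2\boxtimes_{-\la}W_1,
\end{array}$$
characterized by their values on tensor products of elements.}\\

Several proofs are known. One combines the eight-part theory of Huang,
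Lepowsky and Zhang \cite{HLZ} with \cite{H3}, or with its extension
\cite{H4} to $C_1$-cofinite modules. Another comes from the
sewing-factorization theorem of Gui and Zhang in arbitrary genus
\cite{GZ}. The most direct one known to us is Miyamoto's later proof
\cite{M2},\cite{M3}. It uses two Fuchsian systems for each bracketing,
controls the eigenvalues of their residues, re-expands a product of
logarithmic intertwining operators in $z_1-z_2$, and builds two new
intertwining operators and a module from the coefficients.

Here a product is never converted into an iterate. We show that both
bracketings have the same universal property. To do so, we multiply a
cluster of points by a parameter $q$ and consider the formal solutions of
the resulting differential equation in $q$. Their values at $q=1$ are the
intertwining maps without a bracket (Theorem \ref{ode}). Their
coefficients at $q=0$ are the intertwining maps with the cluster
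bracketed (Theorem \ref{fact}). The exponents never have to be located,
and the Jacobi identity is verified only once (Lemma \ref{jacobi}).
Beyond the basic identities for vertex operators and some commutative
algebra, the proof quotes two results: the construction of Zhu's algebra,
and Fuchs's theorem on a system with a simple pole.

The theorem is not new, and the ingredients have precedents. Our
contribution is the short route through them. The construction in \S4
follows Kazhdan and Lusztig \cite{KL}, who treated affine Lie algebras.
Versions for vertex operator algebras appear in the work of Nahm \cite{N}
and Gaberdiel and Kausch \cite{GK}, and in the theory announced by
Tsuchiya and Wood \cite{TW}. Reduction modulo $C_1$ is due to Nahm
\cite{N} and Huang \cite{H2}, and bounding the weight at infinity is done
in \cite{M3},\cite{H4}. Multiplication by a polynomial, as in Lemma
\ref{jacobi}, is a device of Li \cite{L1}. The equation in the sewing
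parameter goes back to \cite{TUY}. Theorem \ref{fact} is a genus zero
sewing theorem of the kind proved in \cite{GZ}, and for rational $V$ in
\cite{NT},\cite{Mo} and, formally, \cite{Liu}.

In \S2 we fix notation and show that Artin modules are the same as
$C_1$-cofinite modules. This is the only use of $C_2$-cofiniteness. We
derive the differential equation in \S3, construct the tensor product in
\S4, and finish the proof of the Main Theorem in \S5. In \S6, on which
that proof does not depend, we check the coherence axioms.

\section{Basic concepts and finiteness}
Let $V=\oplus_{n\geq-\kappa}V_{(n)}$ be a vertex operator algebra, with
$\kappa\geq0$ and $\dim V_{(n)}<\infty$. A vector is assumed homogeneous
whenever its weight is mentioned. On every weak module we have
\begin{align}
[u(i),v(j)]&=\sum_{l\geq0}\binom il(u(l)v)(i+j-l),\label{comm}\\
(u(i)v)(j)&=\sum_{l\geq0}(-1)^l\binom il
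\bigl(u(i-l)v(j+l)-(-1)^iv(i+j-l)u(l)\bigr).\label{iter}
\end{align}

\begin{dfn}
A {\bf module} is a weak module $M=\oplus_hM_{(h)}$ which is the sum of
finite dimensional generalized eigenspaces of $L(0)$, with weights $h$ in
$\Delta+\N$ for a finite set $\Delta\subset\C$. Set
$$C_1(M)=\langle v(-1)w\mid \wt(v)\geq1,\ w\in M\rangle,\qquad
C_k(M)=\langle v(-k)w\mid v\in V,\ w\in M\rangle$$
for $k\geq2$. We call $M$ {\bf $C_k$-cofinite} if $\dim M/C_k(M)<\infty$.
\end{dfn}

The space $C_2(V)$ of \cite{M1} is contained in ours, so the hypothesis
there implies ours. We put $M'=\oplus_hM_{(h)}^*$ and
$\ol M=\prod_hM_{(h)}=(M')^*$. We write $w_h$ for the components of
$w\in\ol M$, and $M'_{\leq N}$ for the finite dimensional part of $M'$
with $\re h\leq N$. Operators act on functionals from the right, by
composition. A $C_1$-cofinite module is finitely generated. The locally
nilpotent part of $L(0)$ commutes with all modes, so it is nilpotent on
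such a module.

The next result is known, at least for $V$ of CFT type
\cite{GN},\cite{Bu},\cite{H3}. We prove it in order to cover negative
weights. The filtration in Step 2 and the claim in Step 3 are adapted
from Li \cite{L2}.

\begin{prn}\label{artin}
If $V$ is $C_2$-cofinite, then the modules are exactly the Artin modules,
and all of them are $C_1$-cofinite.
\end{prn}

\pr
An Artin module is clearly a module. Conversely, let $M$ be a module.

{\it Step 1.} Let $A(V)$ be the quotient of $V$ by the span of the
elements $\sum_{j\geq0}\binom{\wt(u)}{j}u(j-2)v$. It is an associative
algebra, and it acts by $v\mapsto v(\wt(v)-1)$ on each weight space
$W_{(h)}$ of a module such that $W_{(h-n)}=0$ for all $n\geq1$
\cite{Z},\cite{DLM}. By induction on weights, a graded complement of
$C_2(V)$ spans $A(V)$. So the Virasoro element $\omega$ is algebraic in
$A(V)$, and all such $h$ lie in a fixed finite set $H$. Every nonzero
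subquotient of $M$ has a weight in $H$, so the length of $M$ is at most
$\sum_{h\in H}\dim M_{(h)}$. The nilpotent part of $L(0)$ vanishes on
each simple factor. Thus $M$ is Artin. It remains to show that a module
$W$ generated by one vector $w$ is $C_1$-cofinite.

{\it Step 2.} For $p\in\Z$, let $F^p$ be spanned by the vectors
$u_1(n_1)\cdots u_r(n_r)w$ with $\sum(-n_i-1)\geq p$. By (\ref{comm}),
exchanging two factors changes such a monomial by shorter monomials in
$F^{p+1}$. A monomial in $F^1$ has some $n_i\leq-2$. Moving this factor
to the left and using induction on $r$, we get $F^1\subseteq C_2(W)$.

The operators $\bar v(n)$ of degree $-n-1$ induced on
$\oplus_pF^p/F^{p+1}$ generate a commutative algebra $A$, and the class
of $w$ is a cyclic vector. Hence $\bar v(n)=0$ for large $n$. Let $B$ be
the quotient of $A$ by the ideal generated by all $\bar v(n)$ with
$n\leq-2$. Then $\dim W/C_2(W)\leq\dim B$. By (\ref{iter}),
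$$v\mapsto\sum_{n\geq-1}\bar v(n)z^{-n-1}$$
is a homomorphism from the finite dimensional algebra $V/C_2(V)$, with
product $u(-1)v$, to $B[z^{-1}]$. In particular $B$ is finitely
generated. The only finite dimensional subalgebra of $\C[z^{-1}]$ is
$\C$, so a character of $B$ is determined by a character of $V/C_2(V)$.
Thus $B$ has finitely many characters, and $\dim B<\infty$ by the
Nullstellensatz.

{\it Step 3.} Let $k\geq2$ and $i+j=-2k$. We claim that
$u(i)v(j)W\subseteq C_{k+1}(W)$. If $i\neq j$, one index is at most
$-k-1$, and we use (\ref{comm}). The case $i=j$ then follows by expanding
$(u(-1)v)(1-2k)$ with (\ref{iter}). By the claim and (\ref{iter}), the
map $v\otimes x\mapsto v(-k)x$ induces a surjection
$$V/C_k(V)\otimes W/C_k(W)\longrightarrow C_k(W)/C_{k+1}(W).$$
By induction, $V$ and $W$ are $C_k$-cofinite for all $k\geq2$. Finally
$C_{\kappa+2}(W)\subseteq C_1(W)$, since $v(-\kappa-2)$ is a multiple of
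$(L(-1)^{\kappa+1}v)(-1)$.
\prend

From now on $V$ is arbitrary, and the modules $W_i$ are $C_1$-cofinite.

\subsection{Intertwining maps for several modules}
Place $W_1,\dots,W_n$ at distinct points $z=(z_1,\dots,z_n)$ of $\C$, and
set
$$X=W_1\otimes\cdots\otimes W_n,\qquad
R_z=\C[t,(t-z_1)^{-1},\dots,(t-z_n)^{-1}].$$
Let $f\in R_z$ have the expansions $\sum_kf_{i,k}(t-z_i)^k$ at $z_i$ and
$\sum_{k\leq\deg f}f_kt^k$ at $\infty$. For $v\in V$ and a module $M$,
define
$$v[f]=\sum_{i,k}f_{i,k}\,v(k)_i\ \mbox{ on }X,\qquad
v[f]=\sum_kf_k\,v(k)\ \mbox{ on }\ol M\mbox{ and }M',$$
where the subscript $i$ indicates the tensor factor. We call
$\wt(v)-1-\deg f$ the {\bf order} of $v[f]$. An operator of order $d$
lowers weights in $M'$ by at least $d$. From (\ref{comm}) we have
\begin{equation}\label{br}
[u[f],v[g]]=\sum_{j\geq0}(u(j)v)[f^{(j)}g/j!],
\end{equation}
and each term on the right has order at least the sum of the two orders
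on the left. In particular, the operator $L=\omega[t]$ on $X$ satisfies
\begin{equation}\label{euler}
[L,v[g]]=v[(\wt(v)-1)g-tg'].
\end{equation}

\begin{dfn}
An {\bf intertwining map at $z$} is a linear map $F:X\to\ol M$ such that
$F\,v[f]=v[f]\,F$ for all $v\in V$ and $f\in R_z$. A {\bf tensor product
at $z$} is a module $T$ with an intertwining map $\tau:X\to\ol T$ such
that every intertwining map $X\to\ol M$ at $z$ equals $\ol\zeta\tau$ for
a unique homomorphism $\zeta:T\to M$.
\end{dfn}

For $z=(\la,0)$, the conditions with $f=(t-\la)^mt^k$ are the
coefficients of the Jacobi identity defining a $P(\la)$-intertwining map.
So a tensor product at $(\la,0)$ is a $\la$-tensor product in the sense
of \cite{M1}. We write it as $W_1\boxtimes_\la W_2$, with
$\tau(w_1\otimes w_2)=w_1\boxtimes_\la w_2$. We usually omit the bar on
$\zeta$.

\begin{lmm}\label{affine}
Let $c\in\C$ and $q\neq0$, and choose $\log q$. The assignments
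$$F\mapsto e^{cL(-1)}F,\qquad
F\mapsto q^{L(0)}F\,(q^{-L(0)}\otimes\cdots\otimes q^{-L(0)})$$
are bijections, natural in $M$, from the intertwining maps at $z$ to
those at $z+c$ and at $qz$. In particular they preserve tensor products.
\end{lmm}

\pr
On $\ol M$ we have $e^{cL(-1)}v[f(t)]=v[f(t-c)]e^{cL(-1)}$, and on every
module we have
\begin{equation}\label{scale}
v(k)q^{L(0)}=q^{k+1-\wt(v)}q^{L(0)}v(k).
\end{equation}
The assertions follow by substitution.
\prend

We grade $X$ by the sum of the weights of the factors. By
$C_1$-cofiniteness, $X$ is spanned by a finite dimensional graded
subspace $P$ and the vectors $v(-1)_ix$ with $\wt(v)\geq1$. Moreover,
\begin{equation}\label{lead}
v[(t-z_i)^{-1}]x=v(-1)_ix+(\mbox{terms of lower weight}),
\end{equation}
since only modes $v(k)$ with $k\geq0$ occur at the other points.

\section{Correlation functions and a differential equation}
Take distinct points $a=(a_1,\dots,a_m)$ and $b=(b_1,\dots,b_l)$ with
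\begin{equation}\label{nest}
a_m=0,\qquad\rho:=\min_j|b_j|/\max_i|a_i|>1.
\end{equation}
Let $X$ and $Z$ be the vector space tensor products of $C_1$-cofinite
modules placed at $a$ and at $b$. Fix a module $M$ and put
$E=M'\otimes X\otimes Z$. We are going to move $a$ to $qa$. Set
$$\CO=\C[q,(b_j-qa_i)^{-1}],\qquad
\CR=\CO[q^{-1}][t,(t-qa_i)^{-1},(t-b_j)^{-1}],$$
where $i$ and $j$ take all values. For $v\in V$ and $f(q,t)\in\CR$,
define an operator on $\CO[q^{-1}]\otimes E$ by
\begin{multline}\label{gamma}
\Gamma(v,f)(\theta\otimes x\otimes y)=
q^{1-\wt(v)}\,\theta\otimes v[f(q,qt)]x\otimes y\\
+\theta\otimes x\otimes v[f]y-\theta v[f]\otimes x\otimes y.
\end{multline}
The three terms use the expansions in $t$ at $a$, at $b$ and at $\infty$.
Let $Q$ be the quotient of $\CO[q^{-1}]\otimes E$ by the images of all
$\Gamma(v,f)$. Setting $q=1$ in (\ref{gamma}), we see that
$(Q/(q-1)Q)^*$ is the space of intertwining maps $X\otimes Z\to\ol M$ at
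$(a,b)$. Let $Q_N\subseteq Q$ be the $\CO$-span of the image of
$M'_{\leq N}\otimes X\otimes Z$.

\begin{lmm}\label{fg}
$Q_N$ is a finitely generated $\CO$-module.
\end{lmm}

\pr
Let $d=\wt(v)\geq1$ and $\theta\in M'_{\leq N}$. Use (\ref{gamma}) with
$$f=\frac{q^d}{t-qa_i}\qquad\mbox{or}\qquad
f=\frac{(t/b_j)^{d-1}}{t-b_j}.$$
Then $q^{1-d}f(q,qt)$ is $(t-a_i)^{-1}$ or $(t/b_j)^{d-1}(qt-b_j)^{-1}$,
so all coefficients lie in $\CO$. Also
$\theta v[f]\in\CO\otimes M'_{\leq N}$, because $v[f]$ has positive
order. As in (\ref{lead}), the relation expresses the result of applying
$v(-1)$ at $a_i$, or at $b_j$, by terms of lower weight in $X\otimes Z$.
By induction, $M'_{\leq N}\otimes P$ generates $Q_N$, where
$P\subseteq X\otimes Z$ is as in \S2.
\prend

Let $\CS$ be the space of formal series
$\sum_{h\in\Delta+\N}\sum_{k=0}^Kc_{h,k}\,q^h(\log q)^k$, where the finite
set $\Delta$ and the integer $K$ depend on the series. It is an
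$\CO[q^{-1}]$-module by expansion at $q=0$. Put $\pd=q\,d/dq$.

\begin{dfn}
A {\bf formal correlation function} is an $\CO[q^{-1}]$-linear map
$\Phi:Q\to\CS$ such that
\begin{equation}\label{flat}
\pd\,\Phi(\theta\otimes x\otimes y)=\Phi(\theta\otimes Lx\otimes y).
\end{equation}
\end{dfn}

We use Fuchs's theorem in the following form \cite[Ch.~4]{CL}. Let $A(q)$
be a square matrix holomorphic on $|q|<\rho$. Then every solution of
$\pd\Phi=A\Phi$ with entries in $\CS$ converges absolutely for
$0<|q|<\rho$, and every multivalued holomorphic solution there is the sum
of exactly one such series.

\begin{thm}\label{ode}
The values of a formal correlation function converge absolutely for
$0<|q|<\rho$, and continue analytically along all paths avoiding $0$ and
the points $b_j/a_i$. Evaluation at $\log q=0$ is a bijection from the
formal correlation functions to the intertwining maps
$X\otimes Z\to\ol M$ at $(a,b)$.
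\end{thm}

\pr
Put $\nabla=\pd+L$ on $\CO[q^{-1}]\otimes E$, with $L$ acting on $X$. By
(\ref{euler}),
$$[\nabla,\Gamma(v,f)]=\Gamma(v,\pd f).$$
So $\nabla$ acts on $Q$, and (\ref{flat}) says that $\pd\Phi=\Phi\nabla$.
Now $Q$ is the increasing union of the finitely generated
$\nabla$-stable $\CO$-modules $U=q^{-N}Q_N$. It suffices to show, for each
$U$, that the $\CO$-linear maps $\Phi:U\to\CS$ with $\pd\Phi=\Phi\nabla$
converge, continue, and correspond bijectively to $(U/(q-1)U)^*$.

The torsion submodule of $U$ is finite dimensional and $\nabla$-stable.
On it $[\nabla,q^k]=kq^k$, so all positive powers of $q$ have trace zero
and $q$ is nilpotent. But $q$ is invertible on $Q$. Hence $U$ is torsion
free, and so it is free over the principal ideal domain $\CO$. In a basis
of $U$, our condition is a system $\pd\Phi=A\Phi$ with the entries of $A$
in $\CO$. Its holomorphic solutions correspond bijectively to their
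initial values at $q=1$, and Fuchs's theorem completes the proof.
\prend

\section{Tensor products at $n$ points}
We return to $X=W_1\otimes\cdots\otimes W_n$ at $z$. By Lemma
\ref{affine} we may assume $z_n=0$. Then we can put $v(k)=v[t^k]$ and
$Y(v,t)=\sum_kv(k)t^{-k-1}$ on $X$.

Let $X_N$ be spanned by the vectors $v_1[f_1]\cdots v_r[f_r]x$ in which
the orders add up to at least $N$. It is enough to use factors of
positive order. Indeed, any other factor can be moved to the right and
absorbed in $x$, and by (\ref{br}) this only produces shorter products of
the same kind. Define
$$D=\{\varphi\in X^*\mid\varphi(X_N)=0\mbox{ for some }N\}.$$
This space is stable under all $v[f]$. Subtracting from $f$ a long
initial part of its expansion at $\infty$, we see that
\begin{equation}\label{infty}
\varphi\,v[f]=\sum_kf_k\,\varphi\,v(k)\qquad(\varphi\in D),
\end{equation}
where the sum is finite.

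\begin{lmm}\label{size}
$D$ is the sum of finite dimensional generalized eigenspaces $D_{(h)}$ of
$L$, with $h\in\Delta+\N$ for a finite set $\Delta$. The subspace
$D^0=\{\varphi\in D\mid\varphi\,v(-1)=0\mbox{ whenever }\wt(v)\geq1\}$ is
finite dimensional.
\end{lmm}

\pr
By (\ref{lead}) and induction on weights,
\begin{equation}\label{span}
X=P+\sum_{i,\ \wt(v)\geq1}v[(t-z_i)^{-1}]X.
\end{equation}
The operator here has order $\wt(v)$, so iterating (\ref{span}) gives
$\dim X/X_N<\infty$. Since $L$ preserves $X_N$, we have
$D=\oplus_hD_{(h)}$. By (\ref{euler}), $v(k)$ lowers weights in $D$ by
$\wt(v)-k-1$.

An element of $D^0$ is killed by $v(k)$ for all $k<0$ and $\wt(v)\geq1$,
as we see by replacing $v$ with $L(-1)^jv$. So $D^0$ embeds in $P^*$, by
(\ref{infty}) and (\ref{span}). Let $\Delta$ be its set of weights. Given
$0\neq\varphi\in D_{(h)}$, apply operators $v(-1)$ with $\wt(v)\geq1$ for
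as long as a nonzero result is possible. This process ends, because
$\varphi$ kills some $X_N$, and it ends in $D^0$. Thus $h\in\Delta+\N$.
Finally, $D_{(h)}/D^0_{(h)}$ embeds in the finite sum
$\oplus_{d\geq1}\Hom(V_{(d)},D_{(h-d)})$, so $\dim D_{(h)}<\infty$ by
induction.
\prend

Put $T=\oplus_hD_{(h)}^*$, so that $T'=D$. The operators $v(k)$ act on
$T$ by transposition.

\begin{lmm}\label{jacobi}
$T$ is a $C_1$-cofinite module.
\end{lmm}

\pr
Lemma \ref{size} gives the grading and truncation conditions. It also
gives cofiniteness, since $D^0$ is the annihilator of $C_1(T)$. The
residue theorem gives $\1(k)=\delta_{k,-1}$.

Let $u,v\in V$, and choose $K\geq0$ with $u(j)v=0$ for $j\geq K$. The
Jacobi identity for $u,v$ is equivalent to the pair of identities
\begin{gather}
(s-t)^K[Y(u,s),Y(v,t)]=0,\label{loc}\\
\bigl((s-t)^KY(u,s)Y(v,t)\bigr)\big|_{s=t+r}=r^KY(Y(u,r)v,t),\label{ope}
\end{gather}
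where we expand in nonnegative powers of $r$. (To recover it, multiply
the three-term $\delta$-function identity by $(s-t)^KY(u,s)Y(v,t)$ and
divide by $r^K$.) By (\ref{br}), the identity (\ref{loc}) holds on $X$,
and hence on $T$.

For (\ref{ope}), fix $\varphi\in D$ and $x=w_1\otimes\cdots\otimes w_n$.
Let $Y_n$ denote the vertex operators of the last factor, and put
$$A(s,t)=(s-t)^K\varphi(Y(u,s)Y(v,t)x).$$
Define $A_n$ in the same way from $Y_n$. By (\ref{loc}), the powers of
$s$ and $t$ are bounded above in $A$ and bounded below in $A_n$.

Let $p(t)=\prod_{i<n}(t-z_i)^e$. For any finitely many $v'\in V$ and all
large $e$, the operators $v'[p\,t^k]$ act as zero on $w_1,\dots,w_{n-1}$.
That is,
\begin{equation}\label{cut}
p(t)Y(v',t)=p(t)Y_n(v',t)\quad\mbox{on }
w_1\otimes\cdots\otimes w_{n-1}\otimes W_n.
\end{equation}
Using this twice, we get $p(s)p(t)A=p(s)p(t)A_n$, so both sides are
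Laurent polynomials. Substitute $s=t+r$, apply (\ref{ope}) in $W_n$, and
use (\ref{cut}) for the vectors $u(j)v$. For any given $J$ and large $e$,
we obtain
$$p(t+r)p(t)\Bigl(A(t+r,t)-r^K\varphi\bigl(Y(Y(u,r)v,t)x\bigr)\Bigr)
\equiv0\pmod{r^J}.$$
This is a congruence in $\C((t^{-1}))[[r]]$, where $p(t+r)p(t)$ is a
unit. Since $J$ is arbitrary, the expression in the large parentheses is
zero. This holds for all $\varphi$ and $x$, and its transpose is
(\ref{ope}) on $T$.
\prend

\begin{thm}\label{exist}
With the evaluation map $\tau:X\to D^*=\ol T$, the module $T$ is a tensor
product at $z$. In particular, if $V$ is $C_2$-cofinite and $W_1,W_2$ are
Artin, then $W_1\boxtimes_\la W_2$ exists and is Artin. Up to isomorphism
it is unique and independent of $\la$.
\end{thm}

\pr
By (\ref{infty}), $\tau$ is an intertwining map. Let $F:X\to\ol M$ be
another one. Each $\theta\in M'$ is killed by all products of
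sufficiently large total order, so $\theta F\in D$. The map
$\theta\mapsto\theta F$ commutes with all modes, and in particular it
preserves weights. Its transpose is the unique homomorphism
$\zeta:T\to M$ with $F=\zeta\tau$. The remaining assertions follow from
Proposition \ref{artin}, the universal property and Lemma \ref{affine}.
\prend

Since $D_{(h)}\subseteq X^*$, the map $x\mapsto\tau(x)_h$ from $X$ to
$T_{(h)}$ is surjective.

\section{Associativity and commutativity of tensor products}
We use the notation of \S3. Let $(T,\tau)$ be the tensor product of the
factors of $X$ at $a$.

\begin{thm}\label{fact}
For each intertwining map $G:T\otimes Z\to\ol M$ at $(0,b)$, the series
$$\langle\theta,(G\circ\tau)(x\otimes y)\rangle
=\sum_h\langle\theta,G(\tau(x)_h\otimes y)\rangle$$
converges absolutely. The assignment $G\mapsto G\circ\tau$ is a bijection
onto the intertwining maps $X\otimes Z\to\ol M$ at $(a,b)$.
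\end{thm}

\pr
For any linear map $G:T\otimes Z\to\ol M$, define $\Phi_G:E\to\CS$ by
$$\Phi_G(\theta\otimes x\otimes y)
=\sum_h\langle\theta,G(q^{L(0)}\tau(x)_h\otimes y)\rangle.$$
It satisfies (\ref{flat}) because $\tau L=L(0)\tau$. It determines $G$,
by the surjectivity just noted. By Theorem \ref{ode}, it is enough to
prove two assertions.

\vspace{2mm}
(i) {\it Every formal correlation function $\Phi$ equals $\Phi_G$ for
some linear map $G$.}

Fix $\theta\in M'_{\leq N}$ and $y\in Z$, and write
$$\Phi(\theta\otimes x\otimes y)
=\sum_{h,k}\varphi_{h,k}(x)\,q^h(\log q)^k.$$
Let $g\in R_a$, and let $v[g]$ have order $d\geq1$. The function
$f=q^{\deg g}g(t/q)$ lies in $\C[q,t,(t-qa_i)^{-1}]$ and has degree
$\deg g$ in $t$. The relation given by $\Gamma(v,q^df)$ reads
$$\theta\otimes v[g]x\otimes y
=q^d\bigl(\theta v[f]\otimes x\otimes y
-\theta\otimes x\otimes v[f]y\bigr).$$
Here $\theta v[f]\in\CO\otimes M'_{\leq N}$ and $v[f]y\in\CO\otimes Z$.
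Iterating, we get
$$\theta\otimes X_r\otimes y\subseteq q^rQ_N\qquad(r\geq0).$$
By Lemma \ref{fg}, the real parts of the exponents occurring in
$\Phi(Q_N)$ are bounded below. So each $\varphi_{h,k}$ kills $X_r$ for
large $r$, that is, $\varphi_{h,k}\in D$. Equation (\ref{flat}) says
$$\varphi_{h,k}(L-h)=(k+1)\varphi_{h,k+1}.$$
Hence $\varphi_{h,k}=\varphi_{h,0}(L-h)^k/k!$ and
$\varphi_{h,0}\in D_{(h)}=T_{(h)}^*$. Define
$\langle\theta,G(w\otimes y)\rangle=\langle\varphi_{h,0},w\rangle$ for
$w\in T_{(h)}$. Then $\Phi=\Phi_G$.

\vspace{2mm}
(ii) {\it $\Phi_G$ kills the images of all $\Gamma(v,f)$ if and only if
$G$ is an intertwining map at $(0,b)$.}

For $g\in R_{(0,b)}$, consider the linear map
$G_{v,g}=G\,v[g]-v[g]\,G$. Expand $f\in\CR$ at $q=0$ as
$f=\sum_{j\geq j_0}q^jg_j(t)$, with $g_j\in R_{(0,b)}$. We claim that
\begin{equation}\label{defect}
\Phi_G\,\Gamma(v,f)=\sum_jq^j\,\Phi_{G_{v,g_j}}.
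\end{equation}
For the last two terms of (\ref{gamma}), this only says that expansion in
$q$ commutes with the expansions in $t$ at $b$ and at $\infty$. For the
first term, write
$$f=\sum_{j,k}c_{j,k}\,q^jt^k\in\C[[t,q/t]][t^{-1},q^{-1}].$$
Then $\sum_kc_{j,k}t^k$ is the expansion of $g_j$ at $0$. On the other
hand, the coefficients of $f(q,qt)$ as a series in $q$ lie in $R_a$, and
expanding them at $\infty$ gives $\sum c_{j,k}q^{j+k}t^k$. Both facts are
immediate for the generators of $\CR$. Since $\tau$ is an intertwining
map, (\ref{scale}) gives
\begin{align*}
q^{1-\wt(v)}q^{L(0)}\tau(v[f(q,qt)]x)
&=\sum_{j,k}c_{j,k}\,q^{j+k+1-\wt(v)}q^{L(0)}v(k)\tau(x)\\
&=\sum_jq^j\,v[g_j]\,q^{L(0)}\tau(x),
\end{align*}
where $v[g_j]$ acts on $T$ placed at $0$. Each power of $q$ receives only
finitely many terms. This proves (\ref{defect}).

If $G$ is an intertwining map, the right side of (\ref{defect}) is zero.
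Conversely, $R_{(0,b)}\subseteq\CR$ because $a_m=0$. Taking $f=g$
independent of $q$, we get $\Phi_{G_{v,g}}=0$, and so $G_{v,g}=0$.
\prend

By Lemma \ref{affine}, the theorem also holds with $G$ at $(c,c+b)$ and
$G\circ\tau$ at $(c+a,c+b)$, for any $c\in\C$. The bijection is natural
in $M$, so we have:

\begin{cry}\label{comp}
If $G$ is a tensor product at $(c,c+b)$, then $G\circ\tau$ is a tensor
product at $(c+a,c+b)$.
\end{cry}

Iterated tensor products of elements are understood as the convergent
sums of Theorem \ref{fact}.

\begin{thm}\label{assoc}
Let $W_1,W_2,W_3$ be $C_1$-cofinite modules, for instance Artin modules
over a $C_2$-cofinite $V$. Each of the following rules is realized by a
unique isomorphism between the corresponding tensor product modules, and
these isomorphisms are natural.\\
(1) For $|\la_1|>|\la_2|>|\la_1-\la_2|>0$,
$$w_1\boxtimes_{\la_1}(w_2\boxtimes_{\la_2}w_3)\mapsto
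(w_1\boxtimes_{\la_1-\la_2}w_2)\boxtimes_{\la_2}w_3.$$
(2) For $\la\neq0$,
$$w_1\boxtimes_\la w_2\mapsto e^{\la L(-1)}(w_2\boxtimes_{-\la}w_1).$$
(3) For $0<|\la_1|<\min(|\la_2|,|\la_1+\la_2|)$,
$$(w_1\boxtimes_{\la_1}w_2)\boxtimes_{\la_2}w_3\mapsto
(w_2\boxtimes_{-\la_1}w_1)\boxtimes_{\la_1+\la_2}w_3.$$
\end{thm}

\pr
By Corollary \ref{comp}, both sides of (1) are tensor products at
$(\la_1,\la_2,0)$, and both sides of (3) are tensor products at
$(\la_1+\la_2,\la_2,0)$. By Lemma \ref{affine}, both sides of (2) are
tensor products at $(\la,0)$. The universal property gives existence,
uniqueness and naturality.
\prend

This completes the proof of the Main Theorem.

\begin{rmk}
{\rm In \cite[Th.~5.4]{M1}, the source of the map (3) is printed as
$W_1\boxtimes_{\la_1}(W_2\boxtimes_{\la_2}W_3)$. This puts $w_1$ at
$\la_1$ on one side and at $\la_1+\la_2$ on the other, and the rule on
elements then fails already for $W_i=V$ and $w_2=w_3=\1$. Statement (3)
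is the identification described just before that theorem, on its domain
of convergence. The two modules in the printed statement are naturally
isomorphic in any case, by (1), (2) and Lemma \ref{affine}.}
\end{rmk}

\begin{rmk}
{\rm Our space $D$ is not defined in the same way as the one used for the
construction in \cite[\S4]{M1}, and we make no assertion about the
latter. Ours involves all of $R_z$, so that (\ref{infty}) builds in the
compatibility condition of \cite{HL}. That condition cannot be omitted in
general \cite{HLLZ}.}
\end{rmk}

\section{Application: the braided tensor structure}
The unit, pentagon and hexagon axioms are checked along the lines of
\cite[Part VIII]{HLZ}. The convergence they require comes from one
estimate.

\begin{lmm}\label{unif}
Fix all the modules. Let $a,b,c$ and the matrix coefficients of $\tau$
and of $G$ at $(c,c+b)$ depend continuously on a parameter in a compact
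set, subject to (\ref{nest}). For given $\theta,x,y$ there are $C$ and
$r>1$, independent of the parameter, such that
$|\langle\theta,G(\tau(x)_h\otimes y)\rangle|\leq Cr^{-\re h}$.
\end{lmm}

\pr
Since $\theta e^{cL(-1)}$ is a polynomial in $c$, we may take $c=0$. Let
$\Phi$ be the vector of values of $\Phi_G$ on $\theta\otimes x\otimes y$
and on the generators found in Lemma \ref{fg}. The reduction in that
lemma gives $\pd\Phi=A\Phi$, where $A=\sum A_jq^j$ is a polynomial in
$q,a,b$ and the inverses of $a_i-a_{i'}$, $b_j-b_{j'}$ and $b_j-qa_i$. So
$\sum\|A_j\|r^j$ is uniformly bounded for some $r>1$. Write
$\Phi=\sum q^h\Phi_h$, where the $\Phi_h$ are polynomials of bounded
degree in $\log q$. Then
$$\Bigl(h+\frac{d}{d\log q}-A_0\Bigr)\Phi_h=\sum_{j\geq1}A_j\Phi_{h-j}.$$
The inverse of the operator on the left tends uniformly to zero as
$\re h\to\infty$. Hence
$r^{\re h}\|\Phi_h\|\leq\max_{j\geq1}r^{\re h-j}\|\Phi_{h-j}\|$ for all
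but finitely many $h$. The remaining $\Phi_h$ are bounded by continuity.
\prend

Put $\boxtimes=\boxtimes_1$, and
$\CY(w_1,z)w_2=z^{L(0)}(z^{-L(0)}w_1\boxtimes z^{-L(0)}w_2)$, with
$\log z$ real for $z>0$. This is a tensor product at $(z,0)$. Its
intertwining property for $\omega[t]$ and $\omega[1]$ gives
$$\frac{d}{dz}\CY(w,z)=\CY(L(-1)w,z)=[L(-1),\CY(w,z)].$$
Theorem \ref{assoc} provides natural isomorphisms $\alpha$ and $\sigma$
with
\begin{align}
\alpha\,\CY(w_1,z_1)\CY(w_2,z_2)w_3&=\CY(\CY(w_1,z_1-z_2)w_2,z_2)w_3,
\label{alpha}\\
\sigma\,\CY(w_1,e^{\pi i}z)w_2&=e^{-zL(-1)}\CY(w_2,z)w_1,\label{sigma}
\end{align}
for real $0<z_2<z_1<2z_2$ and $z>0$. They do not depend on these points.
Indeed, both sides are analytic, by Lemma \ref{unif}. On both sides of
(\ref{alpha}), $\pd/\pd z_i$ acts as $L(-1)$ on $w_i$, and on both sides
of (\ref{sigma}), $d/dz$ acts as $-L(-1)$ on $w_1$. So equality at one
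point for all $w_i$ implies equality of the Taylor series.

\begin{thm}[cf.\ \cite{H3},\cite{H4}]
With $\boxtimes$, $\alpha$ and $\sigma$, the $C_1$-cofinite modules form a
braided monoidal category with unit $V$. In particular, this holds for
the Artin modules of a $C_2$-cofinite vertex operator algebra.
\end{thm}

\pr
{\it Unit.} Let $F:V\otimes W\to\ol M$ be an intertwining map at $(1,0)$.
The map $\zeta(w)=F(\1\otimes w)$ commutes with all modes, so it is a
homomorphism $W\to M$. The relation for $v[(t-1)^{-1}]$ shows that
$\zeta$ determines $F$, and so $F(v\otimes w)=\zeta Y^W(v,1)w$. Thus
$W\boxtimes V\cong V\boxtimes W\cong W$ naturally. Together with the
pentagon, this yields unit constraints satisfying the triangle axiom
\cite[\S\S2.1--2.2]{EGNO}.

{\it Pentagon.} Place homogeneous vectors $w_1,\dots,w_4$ at $7,6,4,0$,
and grade each module by $\deg=\lfloor\re h\rfloor$. Paired with $\theta$,
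each of the five bracketings gives a double series $\sum c_{m,n}$. Here
$m$ is the degree in an innermost bracket and $n$ is the degree in the
other bracket. Lemma \ref{affine} remains true with $s^{\deg}$ in place
of $q^{L(0)}$. Rescale in this way each $\CY$ inside the second bracket.
This multiplies $c_{m,n}$ by $s^n$, up to a fixed power of $s$.

For $|s|=11/10$, condition (\ref{nest}) still holds at both brackets in
all five cases; the strongest requirement is $6|s|<7$. By Lemma
\ref{unif}, summation over $n$ gives an intertwining map which is
continuous in $s$. A second application gives
$|\sum_nc_{m,n}s^n|\leq Cr^{-m}$. Cauchy's inequality now gives
$|c_{m,n}|\leq Cr^{-m}(11/10)^{-n}$, so the order of summation is
irrelevant.

The two ends of an edge of the pentagon have one bracket in common. Fix
the degree in this bracket and apply (\ref{alpha}), with $(z_1,z_2)$
equal to $(7,6)$, $(6,4)$, $(7,4)$ or $(3,2)$. We see that each edge
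carries one fourfold product to the next. These are tensor products at
$(7,6,4,0)$ by Corollary \ref{comp}, so the pentagon commutes.

{\it Hexagons.} Place $w_1,w_2,w_3$ at $z,1,0$, and consider
$$\begin{array}{lll}
\Psi_1=\CY(w_1,z)\CY(w_2,1)w_3&\quad&(z>1),\cr
\Psi_2=\CY(\CY(w_1,z-1)w_2,1)w_3&&(1<z<2),\cr
\Psi_3=\CY(\CY(w_2,1-z)w_1,z)w_3&&(1/2<z<1),\cr
\Psi_4=\CY(w_2,1)\CY(w_1,z)w_3&&(0<z<1),\cr
\Psi_5=e^{zL(-1)}\CY(w_2,1-z)\CY(w_3,-z)w_1&&(z<0),\cr
\Psi_6=e^{zL(-1)}\CY(\CY(w_2,1)w_3,-z)w_1&&(z<-1).
\end{array}$$
Apply Theorem \ref{ode} with $a=(1,0)$, $b=(2)$ and $q=2/z$, and rescale.
This continues $\Psi_1$ to the simply connected set
$\{{\rm Im}\,z\geq0\}\setminus\{0,1\}$. We claim that the maps
$$\alpha,\quad\sigma\boxtimes1,\quad\alpha^{-1},\quad1\boxtimes\sigma,
\quad\alpha$$
successively carry the continuation of $\Psi_i$ to $\Psi_{i+1}$. For
$\alpha^{\pm1}$ this is (\ref{alpha}).

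For the other two, continue termwise along the upper half circle of
radius $\varepsilon<1/2$ about $1$, respectively $0$, and apply
(\ref{sigma}). Put $u=\CY(w_2,\varepsilon)w_1$, respectively
$u=\CY(w_3,\varepsilon)w_1$, and
$$g_h(\xi)=\langle\theta,\CY(u_h,1+\xi)w_3\rangle,\quad
\mbox{respectively}\quad
g_h(\xi)=\langle\theta,e^{\xi L(-1)}\CY(w_2,1-\xi)u_h\rangle.$$
In both cases $d/d\xi$ acts as $L(-1)$ on $u_h$. So the result is
$\sum_{h,k}g_h^{(k)}(0)(-\varepsilon)^k/k!$, summed according to $h+k$.
By Lemma \ref{unif} on $|\xi|=1/2$ and Cauchy's inequality, this double
series converges absolutely. Its sum is therefore
$\sum_hg_h(-\varepsilon)$, which is $\Psi_3$ at $1-\varepsilon$,
respectively $\Psi_5$ at $-\varepsilon$, paired with $\theta$. This proves
the claim.

On the other hand, continuation along a large half circle and
(\ref{sigma}) show that $\sigma$ carries $\Psi_1$ directly to $\Psi_6$.
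Since $\Psi_1$ is a tensor product for $|z|>1$, we obtain
$$\sigma_{W_1,W_2\boxtimes W_3}
=\alpha(1\boxtimes\sigma)\alpha^{-1}(\sigma\boxtimes1)\alpha.$$
The map $\sigma_{W_2,W_1}^{-1}$ satisfies (\ref{sigma}) with $e^{-\pi i}$
in place of $e^{\pi i}$. So the same argument in the lower half plane
gives the other hexagon.
\prend

\end{document}
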